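\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cusps}{\mathrm{cusps}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Mod $p$ Modular Forms of Level Divisible by $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

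\begin{abstract}
We count modular forms on the stack $\X_0(N)$ in a characteristic $p$ dividing $N$. If $p^n$ exactly divides $N$, then as $p^n\to\infty$ the factor $k-1$ in the classical dimension formula for weight $k$ is replaced by $k-1+\frac{n-1}{2n}$. Thus for $n\geq 2$ a positive proportion of the forms of any fixed even weight do not lift to characteristic $0$. For $p\geq 5$ we give exact formulas when $n\leq 2$, and for all $n$ outside a range of low weights. As an application, we show that the known uniform bounds on generators of rings of modular forms fail when the level is not inverted.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\X_0(N)$ be the Deligne--Rapoport modular stack over $\Z$, let $\omega$ be its Hodge bundle and write $M_k(N;R)=H^0(\X_0(N)_R,\omega^k)$ for a ring $R$. For even $k\geq 2$, Riemann--Roch gives
$$
\dim M_k(N;\C)\sim (k-1)\frac{\psi(N)}{12}\quad\text{as } N\to\infty,\qquad\text{where }\psi(N)=N\prod_{\ell\mid N}\left(1+\frac1\ell\right).
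$$
The dimension is the same over a field of characteristic $p\nmid 6N$, where $\X_0(N)$ is smooth and tame. In \cite[Question 1]{kob}, Kobin asks whether spaces of modular forms can be computed in general in characteristic $p$, and in \cite[Sec.~7]{kob} he names $X_0(N)$ with $p\mid N$ as a case that the theory of tame stacky curves does not reach. Kobin and Zureick-Brown \cite{kzb} have since treated the wild characteristics $2$ and $3$ when $p\nmid N$.

This article concerns the case $p\mid N$. Here the curve is reducible, and it is usually nonreduced as well. We find that even the leading term of the dimension formula changes. In the statements below, $K$ is an algebraically closed field of characteristic $p$, $\varphi$ is Euler's function and $N=p^nM$ with $n\geq 1$ and $p\nmid M$.

\begin{thm}[Theorem~\ref{thm:asymptotic}]
\label{thm:1}
Set $\lambda=\max(p,n)$. For every prime $p$ and every even $k\geq 2$,
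$$
\dim M_k(N;K)=\frac{\psi(N)}{12}\left(k-1+\frac{n-1}{2n}+O\!\left(\frac{k^2\log^2\lambda}{\lambda}\right)\right),
$$
where the implied constant is absolute.
\end{thm}

For fixed $k$ the error tends to $0$ whenever $p^n\to\infty$, uniformly in $M$. In the tower $\X_0(p^nM)$, for example, the factor $k-1$ becomes $k-\frac12$, and in weight $2$ the forms which lift to characteristic $0$ account for only two thirds of the dimension. The proof also shows that in this tower, spaces of mod $p$ forms of weight one grow linearly with the index (Corollary~\ref{cor:weightone}).

For exact results, let $\eta_k(N)=\dim M_k(N;K)-\dim M_k(N;\C)$. This is the codimension of the space of forms which lift. In a large range it can be written in terms of classical cusp forms of level $M$.

\begin{thm}[Theorem~\ref{thm:exact}]
\label{thm:2}
Let $p\geq 5$ and let $k\geq 2$ be even. If $n=1$ or $k>\varphi(p^{n-1})$, then $\eta_k(N)=0$. If $n\geq 2$, then
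$$
\eta_k(N)\geq\sum_{j\geq 0}\dim S_{2-k+(p-1-2j)p^{n-2}}(M;\C),
$$
with equality when $n=2$ or $k>\varphi(p^{n-2})$.
\end{thm}

In particular, if $n\geq 2$ and $X_0(M)$ has positive genus, then nonliftable forms occur in precisely the positive even weights $k\leq\varphi(p^{n-1})$. We do not obtain an exact formula when $n\geq 3$ and $k\leq\varphi(p^{n-2})$; Section~\ref{sec:future} describes the obstacle. The weight $\varphi(p^{n-1})$ also appears in the ring structure.

\begin{thm}[Theorem~\ref{thm:generators}]
\label{thm:3}
Let $p$ be any prime and suppose $n\geq 2$. For $R=\Z$ or $R=K$, every homogeneous generating set of the $R$-algebra $\bigoplus_{k\geq 0}M_k(N;R)$ contains a form of weight at least $\varphi(p^{n-1})$.
\end{thm}

By contrast, over $\Z[\frac1N]$ these rings are generated in weights at most $12$ (\cite[Thm.~1.2]{kzb}). The other two standard families of modular curves behave quite differently from $\X_0(N)$: for $p\geq 5$, all forms of weight $k\geq 2$ on $\X(N)$ lift, and so do all forms of weight $k\geq 3$ on $\X_1(N)$ (Proposition~\ref{prop:otherlevels}).

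Here is an outline of the article. Section~\ref{sec:connections} discusses earlier work, and Section~\ref{sec:curves} collects what we need about stacky modular curves of level prime to $p$. In Section~\ref{sec:divisors}, we filter $\omega^k$ on the bad fibre so that every graded piece is a power of $\omega$ at level $M$. There are many such filtrations. In Section~\ref{sec:counting} we prove Theorem~\ref{thm:2} with the most obvious one and Theorem~\ref{thm:1} with a nearly optimal one, which is located using a discrete maximum principle. Section~\ref{sec:rings} contains the proof of Theorem~\ref{thm:3}, and Section~\ref{sec:future} raises two questions.

\section{Connections to Other Works}
\label{sec:connections}

For $p\nmid N$, the base change theorem for modular forms of weight at least $2$ on a representable modular curve is due to Katz \cite[Thm.~1.7.1]{kat}. It can fail in weight one, as Mestre discovered (see the appendix to \cite{edi2}), and it can fail on a stack with wild stabilizers. The second phenomenon is analyzed for $\X_0(N)$ in \cite{kzb}, building on \cite{vzb} and \cite{kob}. The forms counted here have a third source, namely the crossings of the bad fibre at its supersingular points. They are present even when the stack is a scheme.

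Our geometric input is the description of this fibre by Katz and Mazur \cite{km}, which extends the case $n=1$ in \cite{dr}. Its intersection numbers were used by Edixhoven \cite{edi1} to resolve the coarse space of $\X_0(N)$. Integral structures at primes dividing the level have also been studied through $q$-expansions, for instance by Rustom \cite{rus} and Kling \cite{kli}. Note that the ring of forms with integral $q$-expansion at a single cusp, which is the subject of \cite{rus}, is in general larger than the ring in Theorem~\ref{thm:3}.

Two techniques are borrowed from the theory of surfaces. Adding one component at a time to a divisor, according to the sign of a degree, is Laufer's method of computation sequences \cite{lau}. Reading the intersection matrix of a fibre as the Laplacian of an electrical network is standard in Arakelov theory (cf.~\cite{zha}).

\section{Stacky Modular Curves}
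\label{sec:curves}

It costs nothing to allow an arbitrary level structure away from $p$. Let $\Lambda$ be the ring of Witt vectors of $K$ and fix an integer $L\geq 3$ prime to $p$. We use the following notation:
\begin{itemize}
\item $X$ is the compactified modular curve over $\Lambda$ classifying elliptic curves $E$ with a full level $L$ structure and a cyclic subgroup $G$ of order $p^n$, in the sense of \cite{km}. It is a regular scheme, projective and flat over $\Lambda$, and $\omega$ is ample on it.
\item $Y$ is the smooth projective modular curve of full level $L$ over $K$. The group $\GL_2(\Z/L\Z)$ acts on $X$, $Y$ and $\omega$, and it is transitive on the cusps of $Y$.
\item $H$ is a subgroup of $\GL_2(\Z/L\Z)$, $\overline H$ is its image modulo $\pm1$ and $\Y=[Y/\overline H]$. This is a disjoint union of stacky curves, on which $\omega$ has degree
$$
\delta=\tfrac1{12}[\GL_2(\Z/L\Z):\pm H].
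$$
\item $M_k(H,p^n;R)=H^0(X_R,\omega^k)^H$ for a $\Lambda$-algebra $R$, and $s_w=\dim H^0(Y,\omega^w(-\cusps))^H$.
\end{itemize}
Call an integer $k$ {\bf admissible} if $k$ is even, or $-1\notin H$, or $p=2$. In each of these cases $\overline H$ acts on $\omega^k$ over $K$.

\begin{ex}
Suppose $M\mid L$ and $H$ consists of the matrices which are upper triangular modulo $M$. Then $\delta=\psi(M)/12$. The map $[X/H]\to\X_0(N)_\Lambda$ is an isomorphism away from the cusps, and along the cusps it is a relative coarse space map with inertia of order prime to $p$. Hence $M_k(H,p^n;R)=M_k(N;R)$ for every $\Lambda$-algebra $R$. If $p\geq 5$ and $w$ is even, then $s_w=\dim S_w(M;\C)$.
\end{ex}

Let $\Sigma\subset Y$ be the reduced divisor of supersingular points. The Kodaira--Spencer map and the Hasse invariant give equivariant isomorphisms (\cite[10.13.11 and 12.4.3]{km})
\begin{equation}
\label{eq:KS}
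\Omega_Y(\cusps)\cong\omega^2\qquad\text{and}\qquad\orb_Y(\Sigma)\cong\omega^{p-1}.
\end{equation}
From now on, all implied constants are absolute.

\begin{lem}
\label{lem:goodlevel}
Let $w$ be admissible. Then
$$
h^0(\Y,\omega^w)=\delta\max(w,0)+O(\delta),\quad h^1(\Y,\omega^w)=\delta\max(-w,0)+O(\delta),\quad h^2(\Y,\omega^w)=O(\delta).
$$
If $p\geq 5$, then $h^2(\Y,\omega^w)=0$ and $h^1(\Y,\omega^w)=s_{2-w}$, which vanishes for $w\geq 2$.
\end{lem}

\begin{proof}
It suffices to treat each connected component, with $12\delta\geq 1$ replaced by its degree over the $j$-line. Let $\pi$ be the coarse map. By \eqref{eq:KS} and the stacky Riemann--Hurwitz formula \cite[Prop.~7.1]{kob}, the genus $g$ of the coarse curve satisfies $2g-2\leq 2\delta$. The stacky points lie over $j=0,1728,\infty$, so there are at most $36\delta$ of them. Since $\pi_*$ rounds divisors down, $\pi_*\omega^w$ is a line bundle of degree $\delta w+O(\delta)$. Riemann--Roch gives the stated estimates for this bundle.

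For $p\geq 5$ the stack is tame and the higher direct images vanish. For $p\leq 3$, the sheaves $R^1\pi_*\omega^w$ and $R^2\pi_*\omega^w$ are supported over $j=0$. Each stalk has finite length, and depends only on $p$, on a subgroup of $\operatorname{Aut}(E)/\pm1$ for the supersingular curve $E$, and on $w$ modulo $12$, because the discriminant trivializes $\omega^{12}$ there. These lengths are therefore bounded, and the Leray spectral sequence gives the estimates. The last assertion is Serre duality combined with \eqref{eq:KS}.
\end{proof}

\begin{lem}
\label{lem:eta}
Suppose $p\geq 5$ and $k\geq 2$ is admissible. Then the cokernel of the injection $M_k(H,p^n;\Lambda)\otimes K\to M_k(H,p^n;K)$ has dimension $\eta_k=h^1([X_K/\overline H],\omega^k)$.
\end{lem}

\begin{proof}
The stack $[X/\overline H]$ is tame, proper and flat over $\Lambda$, so $h^0-h^1$ takes the same value on its two fibres. On the generic fibre, $h^1=0$ by Serre duality and the Kodaira--Spencer isomorphism.
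\end{proof}

\section{Divisors and Line Bundles on the Bad Fibre}
\label{sec:divisors}

For $0\leq a\leq n$ we always write $b=n-a$, and we set
$$
u_a=p^{\max(a-b,0)},\qquad v_a=p^{\max(b-a,0)},\qquad m_a=\varphi(p^{\min(a,b)}).
$$
Observe that
\begin{equation}
\label{eq:muv}
m_au_a=\varphi(p^a)\ \text{ for } a<n\qquad\text{and}\qquad m_av_a=\varphi(p^b)\ \text{ for } a>0.
\end{equation}
Let $\pi_1,\pi_2:X_K\to Y$ be the maps sending $(E,G)$ to $E$ and to $E/G$, with their level $L$ structures. They commute with $\GL_2(\Z/L\Z)$.

\begin{thm}[{Katz--Mazur, \cite[Sec.~13.4]{km}}]
\label{thm:KM}
As a divisor on $X$, the special fibre is $X_K=\sum_{a=0}^nm_aC_a$, where the $C_a$ are smooth curves stable under $\GL_2(\Z/L\Z)$ with the following properties.
\begin{enumerate}[\quad (1)]
\item If $a\geq b$, then $\pi_1$ identifies $C_a$ with $Y$, and $\pi_2$ is the $(a-b)$th power of Frobenius, up to the action of a scalar matrix. If $a<b$, the same holds with $\pi_1,\pi_2$ and $a,b$ interchanged.
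\item The $C_a$ meet exactly at the supersingular points. At such a point, the completed local ring of $X_K$ is
$$
K[[x,y]]\Big/\prod_{a=0}^n(x^{u_a}-y^{v_a})^{m_a},
$$
and $C_a$ is defined by $x^{u_a}=y^{v_a}$.
\end{enumerate}
\end{thm}

The statement in \cite{km} concerns the open curve. The Tate curve shows that the completed local ring of $X$ at a cusp of $C_a$ is a power series ring in one variable over $\Lambda[\zeta_{p^{\min(a,b)}}]$, so the cusps introduce no new singularities or crossings (cf.~\cite[Sec.~1.2]{edi1}).

We identify each $C_a$ with $Y$ as in (1). Then $\omega|_{C_a}\cong\omega^{v_a}$. By (2), for $a<a'$ the intersection $C_a\cap C_{a'}$ is the divisor $u_av_{a'}\Sigma$ on either curve.

Fix an admissible weight $k$. For an integer vector $t=(t_0,\ldots,t_n)$ with $0\leq t_a\leq m_a$, put $A_t=\sum t_aC_a$ and
\begin{equation}
\label{eq:weight}
w_a(t)=kv_a+2t_au_av_a-(p-1)\Big(u_a\sum_{a'>a}t_{a'}v_{a'}+v_a\sum_{a'<a}t_{a'}u_{a'}\Big).
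\end{equation}
Write $m=(m_0,\ldots,m_n)$, so that $A_m=X_K$, and let $e_0,\ldots,e_n$ be the standard basis vectors.

\begin{prop}
\label{prop:step}
If $t_a<m_a$, there is an equivariant exact sequence
$$
0\to\omega_Y^{w_a(t)}\to\omega^k|_{A_t+C_a}\to\omega^k|_{A_t}\to0,
$$
where $\omega_Y$ denotes the Hodge bundle of $Y\cong C_a$.
\end{prop}

\begin{proof}
The kernel of the restriction map is $\omega^k(-A_t)|_{C_a}$. The remarks above and \eqref{eq:KS} account for every term of \eqref{eq:weight} except $2t_au_av_a$. This term is zero unless $m_a\geq 2$. So assume $m_a\geq 2$; we must show that $\orb(-C_a)|_{C_a}\cong\omega_Y^{2u_av_a}$.

Away from the cusps, $(\pi_1,\pi_2):X_K\to Y\times Y$ is unramified, because a homomorphism of elliptic curves lifts in at most one way to given deformations of its source and target. It maps $C_a$ isomorphically to the graph of a map which is Frobenius of degree $u_av_a$ up to an automorphism. The conormal bundle $\Omega_Y^{u_av_a}$ of this graph therefore surjects onto the conormal sheaf of $C_a$ in $X_K$. Since $m_a\geq 2$, the latter is the line bundle $\orb(-C_a)|_{C_a}$. Together with \eqref{eq:KS}, this gives the desired isomorphism away from the cusps. It is equivariant and the cusps form a single orbit, so it extends as soon as the two bundles have the same degree. Finally, $X_K\cdot C_a=0$ and \eqref{eq:muv} give
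$$
-m_aC_a^2=(p-1)(u_ap^{b-1}+v_ap^{a-1})\deg\omega_Y=2m_au_av_a\deg\omega_Y.\qedhere
$$
\end{proof}

\begin{defn}
A {\bf step} is a move from $t$ to $t+e_a$ with $t_a<m_a$, and its {\bf weight} is $w_a(t)$. A {\bf path} is a sequence of consecutive steps.
\end{defn}

Every path from $0$ to $m$ has
$$
T=\sum_am_a=p^{\lfloor n/2\rfloor}+p^{\lfloor(n-1)/2\rfloor}
$$
steps. Their weights are admissible and depend on the path. However, the sum of the weights along any path from $0$ to $t$ is
\begin{equation}
\label{eq:F}
F(t)=k\sum_at_av_a+\sum_at_a(t_a-1)u_av_a-(p-1)\sum_{a<a'}t_at_{a'}u_av_{a'},
\end{equation}
since $F(t+e_a)-F(t)=w_a(t)$. Write $h^i(t)=h^i([A_t/\overline H],\omega^k)$. The number we want is $h^0(m)=\dim M_k(H,p^n;K)$.

\begin{cor}
\label{cor:bounds}
For every $t$ and every path from $0$ to $m$, with weights $w^{(1)},\ldots,w^{(T)}$, we have
\begin{enumerate}[\quad (1)]
\item $h^0(t)-h^1(t)=\delta F(t)+O(\delta T)$;
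\item $h^1(m)\geq-\delta F(t)-O(\delta T)$;
\item $h^1(m)\leq\delta\sum_i\max(-w^{(i)},0)+O(\delta T)$.
\end{enumerate}
\end{cor}

\begin{proof}
Consider the long exact sequence of Proposition~\ref{prop:step} for a step of weight $w$. The step changes $h^0-h^1$ by $h^0(\Y,\omega^w)-h^1(\Y,\omega^w)$, up to an error of at most $h^2(\Y,\omega^w)$. It raises $h^1$ by at most $h^1(\Y,\omega^w)$ and lowers it by at most $h^2(\Y,\omega^w)$. Lemma~\ref{lem:goodlevel} now gives (1) and (3), as well as $h^1(m)\geq h^1(t)-O(\delta T)$. This last inequality and (1) imply (2).
\end{proof}

\section{Counting Modular Forms}
\label{sec:counting}

We begin with the path that adds all the copies of $C_n$, then all the copies of $C_{n-1}$, and so on.

\begin{thm}
\label{thm:exact}
Let $p\geq 5$ and let $k\geq 2$ be admissible.
\begin{enumerate}[\quad (1)]
\item If $n=1$ or $k\geq\varphi(p^{n-1})+2$, then $\eta_k=0$.
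\item If $n\geq 2$, then $\eta_k\geq\sum_{j\geq 0}s_{2-k+(p-1-2j)p^{n-2}}$, with equality when $n=2$ or $k\geq\varphi(p^{n-2})+2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:eta}, $\eta_k=h^1(m)$. All the stacks involved are tame, so they have no coherent $H^2$. Along the path just described, \eqref{eq:muv} and \eqref{eq:weight} show that the weights are
$$
\begin{cases}
k&\text{for } a=n,\\
v_a(k-\varphi(p^a))+2ju_av_a,\quad 0\leq j<m_a,&\text{for } 0<a<n,\\
kp^n-\varphi(p^n)&\text{for } a=0.
\end{cases}
$$
A step of weight at least $2$ does not change $h^1$, and this proves (1).

For (2), let $t=e_n+(p-1)e_{n-1}$. Then $h^1(m)\geq h^1(t)$. Under either of the additional hypotheses, all the steps after $t$ have weight at least $2$, so equality holds. It remains to compute $h^1(t)$.

Pullback along $\pi_1$ splits the restriction of sections from $A_t$ to $C_n$, and $h^1(e_n)=0$. Hence $h^1(t)$ is the $h^1$ of the kernel of $\omega^k|_{A_t}\to\omega^k|_{C_n}$. This kernel is filtered with graded pieces of weights
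$$
k-(p-1-2j)p^{n-2},\qquad 0\leq j\leq p-2,
$$
the piece with $j=0$ being a quotient. The pieces of weight at least $2$ make up a subsheaf with no $H^1$, and we may divide by it. Consecutive weights differ by at least $2$, so all the remaining pieces except possibly the last have negative weight and no sections. All connecting maps therefore vanish, and $h^1(t)$ is the sum of the $h^1$ of the pieces. Apply Lemma~\ref{lem:goodlevel}, noting that the terms with $j>p-2$ in the statement are zero.
\end{proof}

\begin{ex}
For $n=2$, $p\geq 5$ and even $k\geq 2$, the theorem reads
$$
\dim M_k(p^2M;K)=\dim M_k(p^2M;\C)+\sum_{w=2}^{p+1-k}\dim S_w(M;\C).
$$
Take $p=13$, $M=1$ and $k=2$. The only contribution to the sum comes from the cusp form of weight $12$, so $M_2(169;K)$ has dimension $22$, while $M_2(169;\C)$ has dimension $21$.
\end{ex}

For $n\geq 3$ and small $k$, this path is wasteful: its weights change sign many times, and sections of one piece can cancel cohomology of a later piece. The two bounds in Corollary~\ref{cor:bounds} would agree for a path that takes all its negative steps before its positive ones. To find a path that nearly does so, we regard $F$ as an energy.

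Put $\beta_a=t_a/m_a\in[0,1]$ and call $\beta$ the {\bf profile} of $t$. For $a<a'$, define
$$
c_{aa'}=c_{a'a}=(p-1)\varphi(p^a)\varphi(p^{n-a'}),\qquad\mathcal E(\beta)=\sum_{a<a'}c_{aa'}(\beta_a-\beta_{a'})^2.
$$
For $a=0$ and $a=n$, the sum $\sum_{a'\neq a}c_{aa'}$ is $\varphi(p^n)$. For an {\bf interior} index, meaning $0<a<n$, it is
$$
D=2(p-1)^2p^{n-2}=2m_a^2u_av_a.
$$
For a function $f$ on $\{0,\ldots,n\}$ and interior $a$, let $Pf_a=D^{-1}\sum_{a'\neq a}c_{aa'}f_{a'}$. This is a weighted average of the values of $f$. By \eqref{eq:muv}, formulas \eqref{eq:weight} and \eqref{eq:F} become
\begin{align}
m_aw_a(t)&=k\varphi(p^b)+D(\beta_a-P\beta_a)\qquad\text{for interior } a,\label{eq:laplace}\\
F(t)&=k\sum_at_av_a-\sum_{0<a<n}\beta_am_au_av_a+\tfrac12\mathcal E(\beta)-\tfrac12\varphi(p^n)(\beta_0+\beta_n).\label{eq:energy}
\end{align}
Abbreviate $\psi=\psi(p^n)=p^n+p^{n-1}$. Summing geometric series, we find
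\begin{equation}
\label{eq:sums}
\sum_am_av_a=\psi,\qquad\sum_{0<a<n}m_au_av_a=2p^{n-1}-T,\qquad F(m)=(k-1)\psi+T.
\end{equation}

Let $\theta=\frac1{p-1}$. Define $x_a=a$ for interior $a$, and put $x_0=-\theta$ and $x_n=n+\theta$. Finally, set
$$
\ell_a=\frac{x_a+\theta}{n+2\theta},
$$
so that $\ell_0=0$, $\ell_n=1$ and $\ell_a+\ell_{n-a}=1$.

\begin{lem}
\label{lem:harmonic}
For interior $a$,
$$
\sum_{a'>a}\frac{c_{aa'}}D(x_{a'}-x_a)=\sum_{a'<a}\frac{c_{aa'}}D(x_a-x_{a'})=\frac{1+\theta}2.
$$
In particular $P\ell_a=\ell_a$. Moreover, $\mathcal E(\ell)=\psi/(n+2\theta)$.
\end{lem}

\begin{proof}
The distribution giving mass $(p-1)p^{-j}$ to each integer $j\geq 1$ has mean $1+\theta$. Its tail $j\geq r$ has mass $p^{1-r}$ and conditional mean $r+\theta$. Thus for every $r\geq 1$,
\begin{equation}
\label{eq:geometric}
\sum_{j=1}^{r-1}(p-1)p^{-j}j+p^{1-r}(r+\theta)=1+\theta.
\end{equation}
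Now $c_{a,a+j}/D=\frac12(p-1)p^{-j}$ for $0<j<b$ and $c_{an}/D=\frac12p^{1-b}$. So the first sum is given by \eqref{eq:geometric} with $r=b$, and the second follows by symmetry. Since $\ell_0=0$, $\ell_n=1$ and $P\ell_a=\ell_a$, summation by parts and the case $r=n$ of \eqref{eq:geometric} give
$$
\mathcal E(\ell)=\sum_{a<n}c_{an}(1-\ell_a)=\frac{(p-1)p^{n-1}(1+2\theta)}{n+2\theta}=\frac\psi{n+2\theta}.\qedhere
$$
\end{proof}

Recall that $\lambda=\max(p,n)$. The following lemma is the maximum principle we need.

\begin{lem}
\label{lem:maximum}
Let $\kappa\geq 1$ and let $f:\{0,\ldots,n\}\to[0,1]$ satisfy $f_n=1$ and $f_a-Pf_a\geq-\kappa p^{-a}$ for all interior $a$. Then $f\geq\ell-O(\kappa\lambda^{-1}\log\lambda)$.
\end{lem}

\begin{proof}
For interior $j$, set $\gamma^j=\min(x,j)+\theta$, so that $0\leq\gamma^j\leq 2j$. By Lemma~\ref{lem:harmonic} and concavity, $\gamma^j_a-P\gamma^j_a\geq 0$ for all interior $a$, and for $a=j$ this difference is $\frac{1+\theta}2\geq\frac12$. Let $s=\lfloor\log_pn\rfloor$ and
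$$
g=\ell-f-2\kappa\sum_{s<j<n}p^{-j}\gamma^j.
$$
Then $g_a\leq Pg_a$ for $s<a<n$. As all the $c_{aa'}$ are positive, $g$ attains its maximum either at some $a\leq s$ or at $a=n$. In the first case $g_a\leq\ell_a\leq 2s/n$, and in the second $g_n\leq 0$. Therefore
$$
\ell-f\leq\frac{2s}n+4\kappa\sum_{j>s}jp^{-j}=\frac{2s}n+O\big(\kappa(s+1)p^{-s-1}\big).
$$
To finish, note that $p^{s+1}\geq\lambda$, that $s+1=O(\log\lambda)$ and that $s=0$ unless $n=\lambda$.
\end{proof}

Assume now that $k\geq 2$. We construct two vectors by greedy procedures, making arbitrary choices whenever there is more than one option.
\begin{itemize}
\item Start at $t=e_n$. As long as there is an interior $a$ with $t_a<m_a$ and $w_a(t)<0$, replace $t$ by $t+e_a$. Call the result $t^-$.
\item Start at $t=m-e_0$. As long as there is an interior $a$ with $t_a>0$ and $w_a(t-e_a)\geq 0$, replace $t$ by $t-e_a$. Call the result $t^+$.
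\end{itemize}

\begin{prop}
\label{prop:squeeze}
There is an $\epsilon=O(k\lambda^{-1}\log\lambda)$ such that the profiles of $t^-$ and $t^+$ satisfy
$$
\ell-\epsilon\leq\beta^-\leq\beta^+\leq\ell+\epsilon.
$$
\end{prop}

\begin{proof}
We first show that every vector $t$ visited by the first procedure satisfies $t\leq t^+$. This is true of $e_n$. Suppose $t\leq t^+$ and $t_a=t_a^+<m_a$ for some interior $a$. Let $t'$ be the vector reached by the second procedure just after it lowers the $a$th entry for the last time. Then $t'_a=t_a$, $t'\geq t$ and $w_a(t')\geq 0$. Since $w_a$ is decreasing in every entry other than the $a$th, we get $w_a(t)\geq 0$. So the first procedure does not raise $t_a$ at this stage, which proves the middle inequality.

Next, observe that $\varphi(p^b)\leq Dp^{-a}$ for interior $a$. If $t_a^-<m_a$, then $w_a(t^-)\geq 0$, and \eqref{eq:laplace} gives $\beta_a^--P\beta_a^-\geq-kp^{-a}$. If $t_a^-=m_a$, the same inequality holds because $\beta_a^-=1$. Lemma~\ref{lem:maximum} with $\kappa=k$ gives the lower bound.

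If $a$ is interior and $t_a^+>0$, then $w_a(t^+)=w_a(t^+-e_a)+2u_av_a<2u_av_a$. Using \eqref{eq:laplace} and $k\geq 2$, we obtain
$$
D(\beta_a^+-P\beta_a^+)<2m_av_a(u_a-1).
$$
The right side is $0$ if $a\leq b$, and is at most $2\varphi(p^a)\leq 2Dp^{-b}$ if $a>b$. Hence $\beta_a^+-P\beta_a^+\leq 2p^{-b}$, and this also holds when $t_a^+=0$. The operator $P$ is symmetric under $a\mapsto n-a$, so Lemma~\ref{lem:maximum} applies to $f_a=1-\beta^+_{n-a}$ with $\kappa=2$. This gives the upper bound.
\end{proof}

\begin{thm}
\label{thm:asymptotic}
For every prime $p$, every $n\geq 1$, every $H$ and every admissible $k\geq 2$,
$$
\dim M_k(H,p^n;K)=\delta\,\psi(p^n)\left(k-1+\frac{n-1}{2n}+O\!\left(\frac{k^2\log^2\lambda}\lambda\right)\right).
$$
\end{thm}

\begin{proof}
Write $\rho=k^2\lambda^{-1}\log^2\lambda$ and let $\epsilon$ be as in Proposition~\ref{prop:squeeze}. Each of $n\epsilon^2$, $k\epsilon$, $k/(pn)$ and $T/\psi$ is $O(\rho)$. By Corollary~\ref{cor:bounds}(1) and \eqref{eq:sums},
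$$
h^0(m)-h^1(m)=\delta\psi\,(k-1+O(\rho)),
$$
so we must show that $h^1(m)=\delta\psi\left(\frac{n-1}{2n}+O(\rho)\right)$.

First we evaluate the terms of \eqref{eq:energy} at $t^-$. Since $\beta^-_0=0$ and $\beta_a^-\leq 2a/n+\epsilon$,
$$
k\sum_at_a^-v_a\leq k+kp^n\sum_{a\geq 1}\left(\frac{2a}n+\epsilon\right)p^{-a}=O(\psi\rho).
$$
The numbers $m_au_av_a$ are symmetric under $a\mapsto n-a$ and $\ell_a+\ell_{n-a}=1$, so \eqref{eq:sums} gives
$$
\sum_{0<a<n}\beta_a^-m_au_av_a=p^{n-1}-\tfrac12T+O(\epsilon p^{n-1})=p^{n-1}+O(\psi\rho).
$$
The function $\beta^--\ell$ vanishes at $0$ and $n$, and $P\ell_a=\ell_a$ in the interior. Hence $\mathcal E(\beta^-)=\mathcal E(\ell)+\mathcal E(\beta^--\ell)$. The sum of all the $c_{aa'}$ is $O(n\psi)$, so by Lemma~\ref{lem:harmonic},
$$
\mathcal E(\beta^-)=\frac\psi{n+2\theta}+O(n\psi\epsilon^2)=\frac\psi n+O(\psi\rho).
$$
As $p^{n-1}+\frac12\varphi(p^n)=\frac12\psi$, these estimates combine to give
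\begin{equation}
\label{eq:minimum}
-F(t^-)=\psi\left(\frac{n-1}{2n}+O(\rho)\right).
\end{equation}
Corollary~\ref{cor:bounds}(2) now provides the lower bound for $h^1(m)$.

For the upper bound, take a path
$$
0\longrightarrow e_n\longrightarrow t^-\longrightarrow t^+\longrightarrow m-e_0\longrightarrow m
$$
whose second stretch follows the first procedure and whose fourth stretch reverses the second procedure. The first step has weight $k>0$ and the last has weight $kp^n-\varphi(p^n)>0$. The weights in the fourth stretch are nonnegative. Those in the second stretch are negative, with sum $F(t^-)-k$. In the third stretch, every profile is within $\epsilon$ of $\ell$. There are thus at most $2\epsilon m_a$ steps in the direction $e_a$, and by \eqref{eq:laplace} each has weight at least $-2D\epsilon/m_a$. Altogether,
$$
\sum_i\max(-w^{(i)},0)\leq-F(t^-)+k+4Dn\epsilon^2=-F(t^-)+O(\psi\rho).
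$$
Corollary~\ref{cor:bounds}(3) and \eqref{eq:minimum} complete the proof.
\end{proof}

\begin{cor}
\label{cor:weightone}
If the weight $1$ is admissible, for example if $H$ corresponds to $\Gamma_1(M)$ with $M\geq 3$, then
$$
\dim M_1(H,p^n;K)\geq\delta\,\psi(p^n)\left(\frac{n-1}{2n}-O\!\left(\frac{\log^2\lambda}\lambda\right)\right).
$$
\end{cor}

\begin{proof}
For $k=1$ we have $h^0(m)-h^1(m)=O(\delta T)$. Apply Corollary~\ref{cor:bounds}(2) to the vector $t^-$ constructed for weight $2$. Since $F(t^-)$ is increasing in $k$, the result follows from \eqref{eq:minimum}.
\end{proof}

For comparison, we treat the other two standard level structures.

\begin{prop}
\label{prop:otherlevels}
Let $p\geq 5$, and let $X'$ be the regular model defined like $X$, with the cyclic subgroup replaced by a Drinfeld $\Gamma(p^n)$-structure (resp.~$\Gamma_1(p^n)$-structure). Then $H^0(X',\omega^k)^H\to H^0(X'_K,\omega^k)^H$ is surjective for $k\geq 2$ (resp.~$k\geq 3$).
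\end{prop}

\begin{proof}
The stack $[X'_K/H]$ is tame, so the trace map from $X'_K$ is surjective on $H^1$. As in Lemma~\ref{lem:eta}, it is therefore enough to show that $H^1(X'_K,\omega^k)=0$. Let $\K$ be the relative dualizing sheaf and $\L=\K\otimes\omega^{-k}$. We claim that $\L$ has negative degree on every component of $X'_K$.

Granting this, we use an argument of Ramanujam \cite{ram}. If $H^1(X'_K,\omega^k)\neq 0$, then $\L$ has a nonzero section on $X'_K$. Write $X'_K=A+B$, where $A$ is a maximal subdivisor on which the section vanishes. It induces a nonzero section of $\L(-A)$ on every reduced component of $B$. Hence $\L\cdot B\geq A\cdot B=-B^2\geq 0$, contradicting the claim.

For $\Gamma(p^n)$, the group $\GL_2(\Z/p^nL\Z)$ preserves $\L$ and permutes the components transitively. Their degrees thus have the same sign as the degree on the generic fibre, which is negative for $k\geq 2$.

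For $\Gamma_1(p^n)$, let $Q$ be $p^{n-1}$ times the universal point. On a Tate curve, $Q$ either lies in $\mu_p$ or specializes to the node, so it extends to a section of the Weierstrass cubic over $X'$. Let $Z$ be the vertical divisor where $Q=0$. Away from the cusps, $X'$ is the divisor $E[p^n]-E[p^{n-1}]$ in the universal elliptic curve of level $L$, and $\orb(E[p^n])$ restricts to $\omega^{-1}$ on it. Adjunction and Kodaira--Spencer give $\K\cong\omega^2(-Z-\cusps)$. On a component contained in $Z$ we have $\orb(-Z)\cong\omega$, and on any other component $\orb(-Z)$ has degree at most $0$. Every component meets the cusps, so the claim holds for $k\geq 3$.
\end{proof}

\section{Rings of Modular Forms}
\label{sec:rings}

When $n\geq 2$, the map $\pi_1$ restricts to an isomorphism on both $C_n$ and $C_{n-1}$. These two curves have such high order of contact that forms of small weight cannot tell them apart.

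\begin{thm}
\label{thm:generators}
Let $p$ be any prime and let $n\geq 2$. For $R=\Lambda$ or $R=K$, the $R$-algebra $\bigoplus_{k\geq 0}M_k(H,p^n;R)$ is not generated in weights less than $\varphi(p^{n-1})$. The same is true of the ring $\bigoplus_{k\geq 0}M_k(N;\Z)$.
\end{thm}

\begin{proof}
A form $f$ of weight $k$ restricts on $C_n$ and $C_{n-1}$ to two sections $f_n$ and $f_{n-1}$ of $\omega^k$ on $Y$. They agree on the scheme $C_n\cap C_{n-1}=p^{n-2}\Sigma$. By \eqref{eq:KS}, their difference is a section of $\omega^{k-\varphi(p^{n-1})}$, so it vanishes if $k<\varphi(p^{n-1})$. Consequently $f_n=f_{n-1}$ for every $f$ in the subalgebra generated in those weights.

On the other hand, $\omega$ is ample on $X$. Some power of it therefore has a section which vanishes on $C_n$ but at no generic point of $C_{n-1}$. The product of the $H$-translates of this section is an invariant form $f$ over $\Lambda$ with $f_n=0$ and $f_{n-1}\neq 0$. This proves the first statement. The second follows because $M_k(N;\Z)\otimes\Lambda=M_k(N;\Lambda)$ by flat base change.
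\end{proof}

\begin{ex}
The ring of modular forms on $\X_0(2^n)$ over $\Z$ needs a generator of weight at least $2^{n-2}$ for $n\geq 2$. After inverting $2$, it is generated in weights at most $6$ by \cite[Thm.~1.2]{kzb}.
\end{ex}

\section{Future Directions}
\label{sec:future}

\subsection{Exact Formulas in Low Weight}

The stretch of the path between $t^-$ and $t^+$ is negligible for Theorem~\ref{thm:1}, but it stands in the way of an exact formula. For example, let $n=3$, suppose $p+1-2k=3s$ for an integer $s\geq 0$, and take $t=(0,\,s,\,k+2s-1,\,1)$. By \eqref{eq:weight}, adding $C_2$ to $A_t$ is a step of weight $w=k+s$, and adding $C_1$ afterwards is a step of weight $2-w$. The resulting connecting map $H^0(\Y,\omega^w)\to H^1(\Y,\omega^{2-w})$ compares the values of forms of weights $w$ and $p+1-w$ at the supersingular points. Its rank is not determined by degrees alone. These are the weights that occur in Gross's theorem on companion forms \cite{gro}, which suggests the following.

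\begin{question}
For $n\geq 3$, can $\dim M_k(N;K)$ be expressed in terms of classical dimensions and the modular Galois representations of level $M$ whose restrictions to a decomposition group at $p$ are split?
\end{question}

\subsection{Weight One}

The upper bound in Proposition~\ref{prop:squeeze} uses $k\geq 2$, so in weight one we have proved only the lower bound of Corollary~\ref{cor:weightone}.

\begin{question}
For fixed $p$ and $H$ with $-1\notin H$, is $\dim M_1(H,p^n;K)$ asymptotic to $\frac12\delta\,\psi(p^n)$ as $n\to\infty$?
\end{question}

\end{document}
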